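\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{aprop}{Proposition}[section]
\newtheorem{alem}[aprop]{Lemma}
\theoremstyle{definition}
\newtheorem{idefi}[ithm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\renewcommand{\S}{\mathbb S}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}

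\title{Frobenius lifts from $\E_n$-lifts of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scheme that lifts to a spectral scheme over the sphere has a $\delta$-structure on each $p$-completion. We determine how much of this survives when the lift is only $\E_n$, or is only defined over a Postnikov truncation of the sphere. At an odd prime, an $\E_n$-lift to the sphere gives a functorial $\delta$-structure modulo $p^{\lfloor (n-1)/2\rfloor}$. For flat schemes we find the exponent for every prime and every truncation, and we construct proper curves showing that it is always optimal. Smooth schemes satisfy more: at odd primes an $\E_4$-lift already gives a full $\delta$-structure on a dense open subset of the $p$-completion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lifting a commutative ring from $\Z$ to the sphere spectrum $\S$ is a problem in homotopy theory, but it has an arithmetic obstruction. Carmeli, Nikolaus and Yuan \cite{CNY} showed that an $\E_\infty$-lift produces a $\hat\delta$-structure, which is a $\delta_p$-structure on the $p$-completion for each prime $p$. Szafarczyk extended this to schemes.

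\begin{ithm}[{\cite[Theorem 3.2.3]{Sza}}]\label{thm_old}
If a discrete scheme $X$ is the base change to $\Z$ of a connective spectral scheme, then $X$ has a $\hat\delta$-structure, functorial in the spectral scheme.
\end{ithm}

The proof uses the Tate valued Frobenius and the Segal conjecture, and so needs the whole $\E_\infty$-structure and the whole sphere. The case of other bases is among the open questions of \cite{Sza}. Neither hypothesis can simply be dropped. Every scheme lifts to $\tau_{\le0}\S=\Z$. For odd $p$, the ring $\Z/p^{n+1}$ has an $\E_n$-lift to $\S$ by a theorem of Burklund \cite{Bur}, although it has no $\delta_p$-structure.

In this paper we weaken both hypotheses and find the best possible conclusion. We use the following two notions.

\begin{idefi}
Let $1\le n\le\infty$ and $0\le N\le\infty$. An \emph{$\E_n$-lift to $\tau_{\le N}\S$} of a ring $R$ is a connective $\E_n$-algebra $A$ over $\tau_{\le N}\S$ with an equivalence $A\otimes_{\tau_{\le N}\S}\Z\simeq R$. An $\E_n$-lift of a scheme $X$ is a sheaf of $\E_n$-algebras over $\tau_{\le N}\S$ whose value on an affine open $U$ is a lift of $\O_X(U)$, naturally in $U$.
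\end{idefi}

\begin{idefi}
A \emph{$\delta$-structure modulo $p^e$} on $R$ is a function $\delta:R\to R/p^e$ with $\delta(0)=\delta(1)=0$ and
\begin{align*}
\delta(x+y)&=\delta(x)+\delta(y)-c(x,y), \qquad c(x,y)=\tfrac1p\big((x+y)^p-x^p-y^p\big),\\
\delta(xy)&=x^p\delta(y)+y^p\delta(x)+p\delta(x)\delta(y).
\end{align*}
On a scheme it is a map of sheaves of sets $\O_X\to\O_X/p^e$ with these properties.
\end{idefi}

In the absence of $p$-torsion this is the same as a lift of Frobenius modulo $p^{e+1}$. To state the exponent, put
\[
\varepsilon_p(d)=\begin{cases}\big\lfloor\frac{d+1}{2p-2}\big\rfloor& p\text{ odd},\\[2pt]
\#\{0<s\le d: s\equiv1,2,3,7 \bmod 8\}&p=2,\end{cases}
\]
and
\[
e_p(n,N)=\varepsilon_p\big(\min\{n(p-1)-2,\ N\}\big),\qquad e_p(n)=e_p(n,\infty).
\]
Thus $e_p(n)=\lfloor(n-1)/2\rfloor$ for odd $p$. The values of $e_2(n)$ for $n=1,\dots,8$ are $0,0,1,2,3,3,3,3$, and $e_2(n+8)=e_2(n)+4$. From now on at least one of $n$ and $N$ is finite.

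\begin{ithm}[Section \ref{sec_obs}]\label{thm_A}
Let $X$ be a scheme.
\begin{enumerate}
\item If $\O_X$ has no $p$-torsion, an $\E_n$-lift of $X$ to $\tau_{\le N}\S$ determines a $\delta$-structure modulo $p^{e_p(n,N)}$ on $X$.
\item For arbitrary $X$ and $n\geq2$, an $\E_n$-lift to $\S$ determines a $\delta$-structure modulo $p^{e_p(n)}$ if $p$ is odd, and modulo $2^{e_2(n-1)}$ if $p=2$.
\end{enumerate}
These structures are functorial in the lift and compatible with decreasing $n$.
\end{ithm}

Letting $n$ tend to infinity gives a functorial $\delta_p$-structure on the classical $p$-completion. This recovers the statement of Theorem \ref{thm_old} whenever the $p$-power torsion of $\O_X$ is locally bounded for all $p$, for instance when $X$ is flat or locally Noetherian. For unbounded torsion, Theorem \ref{thm_old} concerns derived completions, which we do not consider.

\begin{ithm}[Section \ref{sec_curve}]\label{thm_B}
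For all $p$, $n$ and $N$ there is a flat proper curve over $\Z_{(p)}$ which has an $\E_n$-lift to $\tau_{\le N}\S$ but no $\delta$-structure modulo $p^{e_p(n,N)+1}$.
\end{ithm}

So the exponent cannot be raised, even if one gives up functoriality. These curves are not reduced. For smooth schemes, a fixed finite amount of commutativity generically gives the full conclusion of Theorem \ref{thm_old}.

\begin{ithm}[Section \ref{sec_smooth}]\label{thm_C}
Let $p$ be odd. Let $X$ be a scheme without $p$-torsion whose reduction $X_0$ is smooth over a perfect field. An $\E_4$-lift of $X$ to $\S$ determines a dense open subset $X_0^\ord\subset X_0$ and a $\delta_p$-structure on the corresponding open subset of the $p$-completion of $X$. Morphisms of lifts commute with these structures wherever both are defined.
\end{ithm}

For example, an abelian scheme over the Witt vectors that has an $\E_4$-lift must be a Serre--Tate canonical lift (Corollary \ref{cor_ab}).

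The operation in Theorem \ref{thm_A} is a truncation of McClure's power operation in $K$-theory \cite[Chapter IX]{BMMS}. For power operations on flat $\E_\infty$-rings see also \cite{Lot}. The $K$-theory of the relevant configuration spaces is known, and \cite{BHK} treats all chromatic heights. Our task is to prove the $\delta$-identities in the presence of Browder brackets. The curves of Theorem \ref{thm_B} come from the failure of additivity in the next $p$-adic digit. The function $\varepsilon_p$ is familiar from the root invariants of the powers of $p$ \cite{MR}. Theorem \ref{thm_C} uses an unstable variant of Rezk's logarithm \cite{Rez}. It also borrows the idea of multiplicative coordinates for an ordinary Frobenius lift, as in \cite[Chapter III]{Moc}.

We leave the following questions open.
\begin{enumerate}
\item For schemes with $2$-torsion the optimal exponent lies between $e_2(n-1)$ and $e_2(n)$, which differ by at most one. Which is it?
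\item Does Theorem \ref{thm_C} hold for $\E_3$-lifts, or for $p=2$?
\item What happens to the structure of Theorem \ref{thm_C} along $X_0\setminus X_0^\ord$?
\end{enumerate}

Throughout, spectra are localized at $p$. This does not change $R/p^e$. We write $\pi^0$ for stable cohomotopy and $K$ for complex $K$-theory. The results we quote from classical homotopy theory are stated in the appendices.

\section{$\delta$-structures modulo $p^e$}

This chapter contains the algebra. Section \ref{sec_closed} is used for Theorem \ref{thm_B}, and Section \ref{sec_ord} for Theorem \ref{thm_C}.

\subsection{Closed subschemes}\label{sec_closed}

\begin{lem}\label{lem_descend}
Let $X$ have a $\delta$-structure modulo $p^e$.
\begin{enumerate}
\item Let $Y\subset X$ be a closed subscheme containing an open subscheme $j:U\to X$. If $\O_Y/p^e\to j_*(\O_U/p^e)$ is injective, then $\delta$ descends to $Y$.
\item If $\delta$ descends to two closed subschemes, it descends to their intersection.
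\end{enumerate}
\end{lem}

\begin{proof}
By the addition rule, $\delta$ descends to $Y$ exactly when it sends the ideal of $Y$ to zero in $\O_Y/p^e$, and this condition passes to sums of ideals. In (1), a section of the ideal vanishes on $U$, hence so does its image under $\delta$.
\end{proof}

\subsection{The ordinary locus}\label{sec_ord}

Let $p$ and $X$ be as in Theorem \ref{thm_C}, with $X_0$ smooth over the perfect field $\kappa$. Suppose $X$ has a $\delta$-structure modulo $p$. The associated Frobenius lift $\phi$ modulo $p^2$ extends uniquely to \'etale $X$-schemes. It defines a $p$-linear endomorphism $\xi=d\phi/p$ of $\Omega=\Omega^1_{X_0}$, with
\[\xi(dx)=x^{p-1}dx+d\delta(x).\]
The forms $\xi(\eta)$ are closed, and $C\xi(\eta)=\eta$ for the Cartier operator $C$.

We define $X_0^\ord$ as the open set on which the linearization $F^*\Omega\to\Omega$ of $\xi$ is invertible. It is dense. Indeed, the top exterior power of $\xi$ is also a section of $C$, so it is non-zero at every generic point.

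In this section, ``locally'' means on an affine \'etale neighbourhood in $X$ of a geometric point of $X_0^\ord$. A \emph{chart} is a tuple of units $t=(t_a)$ such that the $\dlog t_a$ form a basis of $\Omega$. Consider the homomorphism
\[\lambda:\O_X^\times\to\O_X/p,\qquad \lambda(w)=\delta(w)/w^p.\]
It satisfies $d\lambda(w)=(\xi-1)\dlog w$ and $\lambda(1+pb)=b^p$.

\begin{lem}\label{lem_ord}
\begin{enumerate}
\item The map $\lambda$ is locally surjective.
\item Locally there is a chart $t$ with $\lambda(t_a)=0$ for all $a$.
\item For any such chart, every unit $w$ with $\lambda(w)=0$ is locally a monomial in $t$ times a $p$-th power.
\end{enumerate}
\end{lem}

\begin{proof}
By Lang's theorem, $\Omega$ locally has a basis of $\xi$-fixed forms \cite[Proposition 4.1.1]{Kat}. In this basis $\xi-1$ is the Artin--Schreier map, so it is locally surjective.

Let $f\in\O_X/p$, and let $\eta$ be any solution of $(\xi-1)\eta=df$. Then $\eta=\xi(\eta)-df$ is closed and fixed by $C$. Hence locally $\eta=\dlog w$ \cite[Proposition III.4.14]{Milne}. The function $f-\lambda(w)$ has zero differential, so it equals $b^p$ for some $b$. The unit $w'=w(1+pb)$ then has $\lambda(w')=f$ and $\dlog w'=\eta$. This proves (1), and taking $f=0$ proves (2).

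In (3), $\dlog w$ is $\xi$-fixed, so its coordinates in the basis $\dlog t_a$ lie locally in $\F_p$. After dividing by a monomial, $dw=0$ on $X_0$, and so $w=u^p(1+pb)$. Now $b^p=\lambda(w)=0$ on the reduced scheme $X_0$, so $b=pb'$. As $p$ is odd, the equation $(1+ps)^p=1+p^2b'$ has the form $s+ph(s)=b'$ with $h\in\Z[s]$. It is \'etale along $X_0$ and can be solved locally.
\end{proof}

The next result shows that a torsion-free refinement of $\lambda$ is enough to lift $\phi$ to all orders.

\begin{prop}\label{prop_alg}
Let $G$ be a presheaf of $p$-torsion-free abelian groups on affine \'etale $X$-schemes. Suppose we are given a homomorphism $\ell:\O^\times\to G$ and an injection $G/p\to\O/p$ whose composite is $\lambda$. Then, over $X_0^\ord$, there is a unique Frobenius lift $\Phi$ on the $p$-completion of $X$ such that, for all $i\ge1$ and all local units $w$,
\begin{equation}\label{eq_char}
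\ell(w)\in p^iG\quad\Longrightarrow\quad\Phi(w)\equiv w^p \pmod{p^{i+1}}.
\end{equation}
It reduces to $\phi$ modulo $p^2$, and it is functorial in $(X,G,\ell)$ on the ordinary loci.
\end{prop}

\begin{proof}
Say that a unit $w$ has \emph{level $i$} if $\ell(w)\in p^iG$. Level $1$ means $\lambda(w)=0$, so charts of level $1$ exist locally. Suppose $t$ is a chart with $\ell(t_a)=p^ig_a$ and $i\geq1$. By Lemma \ref{lem_ord}(1) we can locally choose $w_a$ with $\ell(w_a)\equiv g_a$ modulo $pG$. Then $(t_aw_a^{-p^i})$ is a chart of level $i+1$. So charts of each level exist locally.

Let $t$ be a chart of level $i$. We claim that every unit $w$ of level $i$ is locally a monomial in $t$ times a $p^i$-th power. Suppose $w$ is a monomial times $u^{p^r}$ with $r<i$. Then $p^r\ell(u)\in p^iG$. As $G$ has no $p$-torsion, $u$ has level $1$. Lemma \ref{lem_ord}(3) now allows us to replace $r$ by $r+1$, which proves the claim.

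The chart makes $\O/p^{i+1}$ \'etale over $W_{i+1}(\kappa)[t_a^{\pm1}]$. So there is a unique Frobenius lift $\Phi_t$ modulo $p^{i+1}$ with $\Phi_t(t_a)=t_a^p$. Every Frobenius lift sends $u^{p^i}$ to $u^{p^{i+1}}$ modulo $p^{i+1}$. By the claim, $\Phi_t$ therefore satisfies \eqref{eq_char} for this $i$. Applying this to the members of a second chart of level $i$ shows that $\Phi_t$ does not depend on $t$. Hence the $\Phi_t$ glue, and they are compatible as $i$ grows. This gives existence and uniqueness. For $i=1$ we have $\delta(t_a)=0$, so $\Phi_t=\phi$.

Finally, let $f:X\to X'$ be compatible with $G$ and $\ell$, and let $t'$ be a chart of level $i$ on $X'$. The units $f^*t'_a$ have level $i$. Thus the ring maps $\Phi f^*$ and $f^*\Phi'$ agree on $t'$ modulo $p^{i+1}$. They agree everywhere modulo $p$, and hence on the Witt vectors of the perfect ground field. By \'etaleness they agree modulo $p^{i+1}$.
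\end{proof}

\section{Lifts to the sphere and its truncations}

We first study the $p$-th power operation on an $\E_n$-ring. We then extract $\delta$ from it, and finally construct the homomorphism $\ell$ needed for Proposition \ref{prop_alg}.

\subsection{The power operation}

Let $n$ be finite. Let $F_r$ be the ordered configuration space of $r$ points in $\R^n$, and put $B_r=F_r/\Sigma_r$. The free $\E_n$-ring on a class of degree zero is $\S\{x\}=\bigoplus_r\Sigma^\infty_+B_r$. An element $x\in\pi_0A$ of an $\E_n$-ring thus gives a natural class
\[P(x)\in A^0(B_p),\]
whose restriction to a point is $x^p$. Clearly $P(0)=0$ and $P(1)=1$.

Let $\tr$ be the transfer from $\Sigma_{p-1}$ to $\Sigma_p$, and put $z=p-\tr(1)\in\pi^0(B\Sigma_p)$. We use the same letter for the pullbacks of $z$ and their images in other cohomology theories. For $x,y\in\pi_0A$ we define two \emph{defects} in $A^0(B_p)$:
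\begin{align*}
\Delta_+&=P(x+y)-P(x)-P(y)-c(x,y)(p-z),\\
\Delta_\times&=P(xy)-P(x)P(y).
\end{align*}

\begin{lem}\label{lem_tensor}
Suppose that $p=2$, or that $p$ and $n$ are odd. Then both defects vanish for the generators $x,y$ of $\S\{x\}\otimes\S\{y\}$.
\end{lem}

\begin{proof}
The operad acts diagonally on a tensor product, so $\Delta_\times=0$. Expanding $(x+y)^{\otimes p}$ writes $P(x+y)-P(x)-P(y)$ as a sum, over $0<i<p$, of transfers of classes on $F_p/(\Sigma_i\times\Sigma_{p-i})$. In the tensor product, the $i$-th class is pulled back from $B_i\times B_{p-i}$. This space is $p$-locally acyclic (Proposition \ref{prop_cohen}), so the class is the constant $x^iy^{p-i}$.

The transfer of $1$ from $\Sigma_i\times\Sigma_{p-i}$ is $\frac1p\binom pi\tr(1)$. Indeed, this can be checked on the Sylow subgroup $C_p$, which acts freely on both coset spaces. Hence $\Delta_+=0$.
\end{proof}

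\begin{lem}\label{lem_two}
Let $p=2$ and $n\ge2$, so that $B_2\simeq\RP^{n-1}$. In any $\E_n$-ring $A$, both defects vanish on $\RP^{n-2}$. They are therefore pulled back from $\pi_{n-1}A$ along the collapse onto the top cell.
\end{lem}

\begin{proof}
By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, the multiplication $A\otimes A\to A$ is an $\E_{n-1}$-map. So $x$ and $y$ come from a tensor product of free $\E_{n-1}$-rings, and Lemma \ref{lem_tensor} applies.
\end{proof}

At odd primes, passing to $\E_{n-1}$ would cost a power of $p$. We need a finer statement.

\begin{lem}\label{lem_odd}
Let $p$ be odd and $n=2j+1\ge3$. In any $\E_n$-ring $A$, each defect is a finite sum of composites
\[\Sigma^\infty_+B_p\xrightarrow{\ \sigma\ }\S^{2jr}\xrightarrow{\ \gamma\ }A,\qquad 1\le r\le p-1,\]
where $\gamma$ is a product of Lie words in $x,y$ involving at least one Browder bracket.
\end{lem}

\begin{proof}
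We may take $A=\S\{x,y\}$, which is bigraded by the weights in $x$ and $y$. The $\E_n$-map $\rho:A\to\S\{x\}\otimes\S\{y\}$ has a section as a map of spectra, given by multiplication. Let $Q$ be the part of the fiber of $\rho$ in weights $(a,b)$ with $a,b\le p$. By Lemma \ref{lem_tensor}, both defects factor through $Q$.

By Proposition \ref{prop_cohen}, the mod $p$ homology of $A$ in these weights has a basis of monomials of three kinds:
\begin{enumerate}
\item monomials in $x$, $y$ and operations on $x$ or on $y$;
\item products of Lie words involving at least one bracket;
\item single operations applied to $[x,y]$.
\end{enumerate}
There are no others, because an operation on $x$ exhausts the available weight in $x$, while every bracket involves both letters.

The first kind maps to a basis under $\rho$. The other two map to zero, as $\rho[x,y]=0$. The third kind has degree at least $2jp$. A monomial of the second kind with $r$ brackets is the Hurewicz image of a class $\gamma\in\pi_{2jr}A$ with $\rho\gamma=0$.

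The classes $\gamma$ with $r\le p-1$ thus give a map from a sum of spheres to $Q$ that is a homology isomorphism in degrees $\le2j(p-1)$. Its cofiber is $2j(p-1)$-connected. Since $\Sigma^\infty_+B_p$ has no cells above dimension $2j(p-1)$, every map from it to $Q$ lifts to this sum of spheres.
\end{proof}

\subsection{Obstruction}\label{sec_obs}

Put $\Lambda_e=\Z_{(p)}[z]/(z^2-pz,\ p^ez)$, so that $R\otimes\Lambda_e=R\oplus(R/p^e)z$ for a $p$-local ring $R$. By Appendix \ref{app_conf},
\[K^0(B_p)=\Lambda_j\quad(p\text{ odd},\ n=2j+1),\qquad KO^0(\RP^m)=\Lambda_{h(m)}\quad(p=2),\]
where $h(m)=\#\{0<s\le m:s\equiv0,1,2,4\bmod8\}$. Comparing the two counts gives
\begin{equation}\label{eq_h}
\varepsilon_2(d)=h(d+1)\ \text{ if }d\equiv3\bmod4,\qquad \varepsilon_2(d)=h(d)\ \text{ otherwise}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_A}]
It suffices to construct $\delta$ on $R=\pi_0A$ naturally in the lift $A$, since we can then apply the construction on all affine opens. Let $e$ be the asserted exponent. We may assume $e>0$.

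In each case below we map $P(x)$ naturally to $R\otimes\Lambda_e$, compatibly with sums and products, and define $\delta$ by
\[P(x)\longmapsto x^p+\delta(x)z.\]
As $z^2=pz$, the two $\delta$-identities say precisely that $\Delta_+$ and $\Delta_\times$ map to zero. Compatibility with decreasing $n$ comes from restricting along the inclusions of configuration spaces.

In the first three cases $A$ is a Moore spectrum. For a ring spectrum $E$ and a finite complex $W$ we then have a natural exact sequence
\begin{equation}\label{eq_uct}
0\to R\otimes E^0(W)\to(E\otimes A)^0(W)\to\operatorname{Tor}(R,E^1(W))\to0,
\end{equation}
whose first map is a ring map.

\emph{Case 1: $N=\infty$, $p$ odd, $R$ arbitrary.} Decrease $n$ to $2j+1$, where $j=e$. Since $K^1(B_p)=0$, we have $(K\otimes A)^0(B_p)=R\otimes\Lambda_j$, and we use the image of $P(x)$ in this ring.

Consider a composite $\gamma\sigma$ as in Lemma \ref{lem_odd}. Its image is the product of the Hurewicz images
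\[\bar\gamma\in K_{2jr}(A)\cong R,\qquad\bar\sigma\in K^{2jr}(B_p)\cong\Z_{(p)}\oplus\Z/p^j.\]
Let $k$ be a primitive root modulo $p^2$. Hurewicz images are fixed by the stable Adams operation $\psi^k$, which acts trivially on $K_0(A)$ and on $K^0(B_p)$. So both $\bar\gamma$ and $\bar\sigma$ are killed by $k^{jr}-1$.

Suppose $p-1\nmid j$. The same argument shows that the image of $[x,y]$ in $K_{2j}(A)$ is killed by the unit $k^j-1$. So all brackets in $x,y$ vanish in the $\E_n$-ring $K\otimes A$, and $\bar\gamma=0$.

Suppose $p-1\mid j$, and put $v=v_p(j)$. Then $k^{jr}-1$ has valuation $1+v$. Hence $\bar\gamma$ is killed by $p^{1+v}$, and $\bar\sigma$ is divisible by $p^{j-1-v}$. As $j\ge2p^v\ge2+2v$, the product $\bar\gamma\bar\sigma$ is zero.

\emph{Case 2: $N=\infty$, $p=2$, $R$ without $2$-torsion.} Let $m=n-1$ if $n\equiv1\bmod4$, and $m=n-2$ otherwise. Then $h(m)=e$ by \eqref{eq_h}. We map $P(x)$ to $(KO\otimes A)^0(\RP^m)=R\otimes\Lambda_e$. If $m=n-2$, the defects vanish by Lemma \ref{lem_two}. If $m=n-1$, they come from the torsion group $\pi_mA=R\otimes\pi_m\S$. This maps to zero in $KO_m(A)\cong R$.

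\emph{Case 3: $N=\infty$, $p=2$, $R$ arbitrary.} Here $e=\varepsilon_2(d)$ with $d=n-3$. Decreasing $n$, we may assume $d\equiv1,2,3,7\bmod8$. Let $m=d+1$ if $d\equiv3,7$, and $m=d$ otherwise. Then $h(m)=e$, and the defects vanish on $\RP^m$ by Lemma \ref{lem_two}.

We must check that the image of $P(x)$ in $(KO\otimes A)^0(\RP^m)$ lies in the subring $R\otimes\Lambda_e$. Since $P(x)$ is defined on $\RP^{d+2}$, it is enough by \eqref{eq_uct} that
\[\operatorname{Tor}(R,KO^1(\RP^{d+2}))\to\operatorname{Tor}(R,KO^1(\RP^m))\]
be zero. By Proposition \ref{prop_rp}, the target vanishes if $d\equiv1$, and the source vanishes if $d\equiv3,7$. If $d\equiv2$, the only non-zero element of $KO^1(\RP^d)$ is $\eta$ on the top cell. It does not extend over $\RP^{d+2}$: in the Atiyah--Hirzebruch spectral sequence it supports the non-zero differential $\mathrm{Sq}^2:H^d\to H^{d+2}$. So the restriction on $KO^1$ is already zero.

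\emph{Case 4: $N<\infty$, $R$ without $p$-torsion.} Put $T=\tau_{\le N}\S$. Then $A$ is flat over $T$, so $A^0(W)=R\otimes T^0(W)$ for finite $W$. For odd $p$, decrease $n$ to $2e+1$ and let $W=B_p$, $E=K$. For $p=2$, decrease $n$ to $\min\{n,N+2\}$ and let $W=\RP^m$, $E=KO$, with $m$ as in Case 2. In both cases $E^0(W)=\Lambda_e$, and $W$ has stable dimension at most $N+1$.

The map $\pi^0(W)\to T^0(W)$ is therefore surjective, and its kernel comes from $\pi_{N+1}\S$ on the cells of dimension $N+1$. If there are such cells, then $\pi_{N+1}E$ is torsion-free, so the kernel dies in $E^0(W)$. We obtain a ring map $T^0(W)\to\Lambda_e$, and hence a natural ring map $A^0(W)\to R\otimes\Lambda_e$.

By Lemmas \ref{lem_two} and \ref{lem_odd}, each defect on $W$ is a sum of classes pulled back from groups $\pi_iA=R\otimes\pi_iT$, with $i>0$ and $\pi_iE$ torsion-free. Elements of $\pi_iT$ lift to torsion elements of $\pi_i\S$, which vanish in $\pi_iE$. So the defects map to zero.
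\end{proof}

\subsection{Smooth schemes}\label{sec_smooth}

The units of an $\E_4$-ring do not form a spectrum, so Rezk's logarithm is not available. Four deloopings are nevertheless enough to construct a substitute.

\begin{prop}\label{prop_log}
Let $p$ be odd, and let $A$ be an $\E_4$-lift to $\S$ of a ring $R$ without $p$-torsion. Let $\delta:R\to R/p$ be the structure of Theorem \ref{thm_A}. There are a $p$-torsion-free abelian group $G(A)$, a homomorphism $\ell:R^\times\to G(A)$ and an injection $G(A)/p\to R/p$, all natural in $A$, whose composite is $w\mapsto\delta(w)/w^p$.
\end{prop}

\begin{proof}
We use the notation of Appendix \ref{app_v1}; in particular $q=2p-2$. Let $Y$ be the $p$-localization of $B^4\GL_1(A)$. Put $G(A)=\pi_4(LY)$, and let $\ell$ be the composite $R^\times\to\pi_4Y\to\pi_4(LY)$.

The identity component of $\Omega^4Y$ is equivalent, by translation, to the zero component of $\Omega^\infty A$. Since $A$ is flat, Proposition \ref{prop_v1} gives natural injections
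\[\pi_i(LY;\Z/p)\hookrightarrow v_1^{-1}\pi_i(Y;\Z/p)\cong R\otimes v_1^{-1}\pi_{i-4}(\S;\Z/p),\qquad i\ge4.\]
For $i=5$ the target is zero. As $\pi_5(LY;\Z/p)$ surjects onto $G(A)[p]$, the group $G(A)$ has no $p$-torsion. For $i=4$ we get
\[G(A)/p\hookrightarrow\pi_4(LY;\Z/p)\hookrightarrow R/p.\]

It remains to compute the image of a unit $w$. After one application of the Adams map, its class lies in $\pi_q(A;\Z/p)$. This group maps isomorphically both to the periodic group and, by restriction to the bottom cell, to $\pi_{q-1}A=(R/p)\alpha_1$. So the image of $w$ is the composition product $w\circ\alpha_1$. Equivalently, it is the composite
\[S^{q-1}\xrightarrow{\ \alpha_1\ }\Omega^3S^3\xrightarrow{\ f\ }\GL_1(A),\]
where $f$ is the $\E_3$-map classified by $w$.

Take configurations in $\R^3$. The restriction of $f$ along the group completion map $B_p\to\Omega^3_pS^3$ is $P(w)$. By Proposition \ref{prop_cohen}, $\Sigma^\infty B_p$ is a Moore spectrum whose bottom cell generates $H_{q-1}(\Omega^3_pS^3)=\Z/p$. This is the first reduced homology group of $\Omega^3_pS^3$, and it is also generated by $\alpha_1$. Translation from the component of degree $0$ to that of degree $p$ multiplies $f$ by $w^p$. So, up to a universal unit, $P(w)$ restricts to $w^p\cdot(w\circ\alpha_1)$ on the bottom cell.

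On the other hand, restriction to the bottom cell identifies $\tilde\pi^0(B_p)$ with $\pi_{q-1}\S=\Z/p$. The class $z$ generates this group because it is non-zero in $K$-theory. Hence $P(w)=w^p+\delta(w)z$ already holds in $A^0(B_p)=R\otimes\pi^0(B_p)$. We conclude that $w\circ\alpha_1$ is a universal unit times $\delta(w)w^{-p}\alpha_1$. Rescaling the injection by this unit finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
For $n\geq2$, \'etale extensions of an $\E_n$-ring $A$ are equivalent to \'etale extensions of $\pi_0A$ \cite[Section 7.5]{HA}, and they are flat over $A$. So the lift extends to affine \'etale schemes over the affine opens of $X$. Theorem \ref{thm_A} gives a $\delta$-structure modulo $p$ on all of these, and hence the dense open set $X_0^\ord$ of Section \ref{sec_ord}. Proposition \ref{prop_log} supplies the data for Proposition \ref{prop_alg}, naturally in the lift. The resulting Frobenius lift is a $\delta_p$-structure because there is no $p$-torsion.
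\end{proof}

\section{Examples}

We first prove Theorem \ref{thm_B} and then give some applications. Since $e_p(n,N)$ is the minimum of $e_p(n,\infty)$ and $e_p(\infty,N)$, we may assume for Theorem \ref{thm_B} that one of $n,N$ is infinite. Since $e_p(1)=e_p(2)=0$, we may also assume $n\ge2$. Put $T=\tau_{\le N}\S$ and $e=e_p(n,N)$.

\subsection{A finite ring}

Let $R_0$ be the graded $\Z_{(p)}$-algebra whose basis consists of the monomials of degree $<p$ in $x_1,x_2$ and one element $y$ of degree $p$. The multiplication is given by
\[x_1^{p-1}x_2=p^ey,\]
with all other monomials of degree $p$, and everything of higher degree, equal to zero. Put $v_1=x_1$, $v_2=x_2$ and $v_3=x_1+x_2$. Since $c(x_1,x_2)=p^ey$, no $\delta$-structure modulo $p^{e+1}$ on $R_0$ vanishes on all three $v_i$. Nevertheless, they can all be lifted to maps from the monoid algebra $T[t]$.

\begin{prop}\label{prop_block}
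There are an $\E_n$-lift $A_0$ of $R_0$ to $T$ and maps of $\E_n$-$T$-algebras $T[t]\to A_0$ with $t\mapsto v_i$, for $i=1,2,3$.
\end{prop}

Let $M(r)\subset(\R^n)^r$ be the space of tuples in which no $p$ points coincide. These spaces form a left module over the little $n$-discs operad, as in \cite{DT}. For $r<p$ the space $M(r)$ is contractible. The space $M=M(p)$ is equivalent to a sphere of dimension $D=n(p-1)-1$ with a free linear action of $C_p$. For $n=\infty$ all $M(r)$ are contractible.

\begin{lem}\label{lem_g}
There is a class $g\in T^0(M_{h\Sigma_{p-1}})$ which restricts to $p^e$ on a point and whose transfer to $M_{h\Sigma_p}$ is the constant $p^{e+1}$.
\end{lem}

\begin{proof}
We have $\tr(p^e)=p^{e+1}-p^ez$. If $n=\infty$, then $T^0(B\Sigma_p)$ injects into $T^0$ of the $N$-skeleton. So $p^ez=0$ by Lemma \ref{lem_order}, and we take $g=p^e$.

If $N=\infty$, Lemma \ref{lem_order} shows that $p^ez$ vanishes on the $(D-1)$-skeleton of the lens space $S^D/C_p$. On the lens space it is thus supported in the top cell. Lifting that cell shows that it is the transfer of a reduced class $\sigma\in\tilde\pi^0(M)$.

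Let $u\in\pi^0(M_{h\Sigma_p})$ be the transfer of $1$ from $C_p$. It has degree $(p-1)!$. The augmentation ideal is nilpotent, since it embeds in that of the lens space, so $u$ is a unit. By the projection formula, $p^ez\in\pi^0(M_{h\Sigma_p})$ is the transfer of $u^{-1}\sigma$ from $M$. Let $g$ be $p^e$ plus the transfer of $u^{-1}\sigma$ to $M_{h\Sigma_{p-1}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_block}]
We work in non-negatively graded $T$-modules, truncated to weights $\le p$. For a $T$-module $V$, the left module structure makes
\[A(V)=\bigoplus_{r\le p}\big(\Sigma^\infty_+M(r)\otimes V^{\otimes_T r}\big)_{h\Sigma_r}\]
a graded $\E_n$-algebra, functorially in $V$. If $V$ is free, the part of weight $r<p$ is free on the monomials of degree $r$, because $r!$ is invertible.

Given a map of $T$-modules $A(V)_p\to Q$, we may push $A(V)$ out along the induced map of free $\E_n$-algebras generated in weight $p$. This replaces $A(V)_p$ by $Q$ and changes nothing else, since any product of a new generator with an element of positive weight has weight $>p$.

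For $V=Tt$ we have $A(V)_p=T\otimes\Sigma^\infty_+M_{h\Sigma_p}$. Pushing out along the collapse to $T$ gives $T[t]/t^{p+1}$. Indeed, the maps $M(r)_{h\Sigma_r}\to*$ define an $\E_n$-map $A(Tt)\to T[t]/t^{p+1}$, which is an equivalence below weight $p$ and the collapse in weight $p$.

For $V=Tx_1\oplus Tx_2$ we have
\[A(V)_p=\bigoplus_{0\le i\le p}T\otimes\Sigma^\infty_+M_{h(\Sigma_i\times\Sigma_{p-i})}.\]
Map this to $Ty$ by $g$ on the summand $i=p-1$ and by zero on the others. Let $A_0$ be the pushout. It is a free $T$-module with $\pi_0A_0=R_0$.

Regard $v_i$ as a map $Tt\to V$. In weight $p$, the composite $A(Tt)\to A(V)\to A_0$ is zero for $i=1,2$. For $i=3$ it is $\tr(g)=p^{e+1}$. In each case it factors through the collapse, so we obtain an $\E_n$-map $T[t]\to T[t]/t^{p+1}\to A_0$.
\end{proof}

\subsection{A proper curve}\label{sec_curve}

We now build a scheme whose geometry forces $\delta(v_i)=0$.

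\begin{con}
Let $Z=\Spec R_0$. Let $C$ consist of two copies of $\P^1_{\Z_{(p)}}$ glued along $\mu_{2p+1}$, and let $t$ be the coordinate on the first copy. The nilpotent element $v_i$ defines a finite map $v_i:Z\to C$, which lands in the first copy away from $\mu_{2p+1}$.

Take three copies of $\P^1_Z$ with coordinate $s$, and glue them along their fibers $s=0$. Then attach a copy $C_i$ of $C$ to the $i$-th copy, by pushing out the fiber $s=\infty$ along $v_i$. Call the result $X$.

Each step is a pushout of a closed immersion along a finite map, between schemes in which every finite set of points lies in an affine open. Such pushouts exist, have the same property, and have the fiber product as structure sheaf \cite[Th\'eor\`eme 5.4]{Fer}. Thus $X$ is flat and of finite type over $\Z_{(p)}$. It is a proper curve, as it receives a finite surjection from a union of projective lines.
\end{con}

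\begin{proof}[Proof of Theorem \ref{thm_B}]
We first lift $X$. Monoid algebras give an $\E_\infty$-lift of $\P^1$ together with its subschemes $0$, $\infty$ and $\mu_{2p+1}$. Tensoring with $A_0$ lifts $\P^1_Z$ and its two fibers. The maps $v_i$ lift by Proposition \ref{prop_block}. They induce maps of sheaves because $\E_n$-rings with $n\ge2$ can be localized. Now form the same fiber products with the lifted sheaves. On an affine open, each is a pullback in which one leg is surjective on $\pi_0$, so it is connective. As $-\otimes_T\Z$ is exact, the result is a lift of $X$.

Suppose that $X$ has a $\delta$-structure modulo $p^{e+1}$. By Lemma \ref{lem_descend} it descends to both lines of each $C_i$, and to their intersection $\mu_{2p+1}$. On the complement of the $C_i$, it descends to the three copies of $\A^1_Z$ and to their intersection $Z$.

On the first line of $C_i$, write $\delta(t)=f\in(\Z/p^{e+1})[t]$. We claim that $f=0$. On $\mu_{2p+1}$, the element $0=\delta(t^{2p+1})$ is a unit multiple of $\delta(t)$. So $t^{2p+1}-1$ divides $f$. If $f\ne0$, write $f=p^af'$ with $a\le e$ and $f'\not\equiv0$ modulo $p$. The product rule for $t\cdot t^{-1}$ gives
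\[\delta(t^{-1})\equiv-t^{-2p}f\pmod{p^{a+1}}.\]
The left side is a polynomial in $t^{-1}$. Hence the reduction of $f'$ modulo $p$ has degree at most $2p$. But it is non-zero and divisible by $t^{2p+1}-1$, which is impossible. This proves the claim.

Near the $i$-th attaching locus, $X$ is the spectrum of
\[\Z_{(p)}\big[t,(t^{2p+1}-1)^{-1}\big]\times_{R_0}R_0[s^{-1}].\]
By the claim, $\delta$ of the element $(t,v_i)$ lies in $s^{-1}(R_0/p^{e+1})[s^{-1}]$. Where $s\neq0,\infty$, this element is the constant function $v_i$, which extends over $\A^1_Z$. So $\delta(v_i)$ also lies in $(R_0/p^{e+1})[s]$, and must vanish. Restricting to $s=0$ gives a $\delta$-structure modulo $p^{e+1}$ on $R_0$ that kills $v_1$, $v_2$ and $v_3$. We have seen that there is none.
\end{proof}

\subsection{Orders and the additive group}

Two examples from \cite{Sza} can now be made quantitative.

\begin{ex}
Let $m\neq0$. The order $\Z[mi]$ has no $\E_n$-lift to $\tau_{\le N}\S$ once $e_2(n,N)>2v_2(m)$. Otherwise there would be a Frobenius lift modulo $2^{2v_2(m)+2}$. It would send $mi$ to $a+bmi$ with $b$ even. Squaring gives $a^2\equiv-m^2$ modulo $2^{2v_2(m)+2}$, which has no solution.
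\end{ex}

\begin{ex}
The comultiplication of $\G_a$ does not lift to an $\E_3$-map $A\to A\otimes A$ over $\tau_{\le2p-3}\S$, for any $\E_3$-lift $A$ of $\Z[x]$. Indeed $e_p(3,2p-3)=1$, so $f=\delta(x)\in\F_p[x]$ would satisfy $f(x+y)-f(x)-f(y)=-c(x,y)$. The coefficient of $x^{p-1}y$ is $0$ on the left and $-1$ on the right.
\end{ex}

\subsection{Abelian schemes}

\begin{cor}\label{cor_ab}
Let $\kappa$ be a perfect field of odd characteristic $p$. Let $X$ be smooth and proper over $W(\kappa)$, with $\omega_{X_0}$ trivial. If $X$ has an $\E_4$-lift to $\S$, then its whole $p$-completion has a $\delta_p$-structure. If $X$ is moreover an abelian scheme, then $X_0$ is ordinary and $X$ is its canonical lift.
\end{cor}

\begin{proof}
The determinant of $\xi$ is a generically non-zero section of $\omega_{X_0}^{1-p}\cong\O_{X_0}$. It therefore vanishes nowhere, and Theorem \ref{thm_C} applies with $X_0^\ord=X_0$.

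For an abelian scheme, $C\xi=1$ shows that the Cartier operator is bijective on $H^0(X_0,\Omega)$, so $X_0$ is ordinary. The formal Frobenius lift is algebraic by properness. After a translation by a section that reduces to zero, it preserves the origin. The existence of such a lift characterizes the canonical lift \cite[Appendix]{MS}.
\end{proof}

Note that the lift in Corollary \ref{cor_ab} is not required to respect the group structure.

\appendix

\section{Configuration spaces and projective spaces}\label{app_conf}

\begin{aprop}[Cohen \cite{Coh}]\label{prop_cohen}
Let $p$ be odd and $n=2j+1\ge3$.
\begin{enumerate}
\item The mod $p$ homology of a free $\E_n$-ring on classes of degree zero is a free graded-commutative algebra. Its generators are a basis of Lie words for the Browder bracket, which has degree $2j$, together with certain iterated Dyer--Lashof operations on these words, top operations included. Each operation multiplies weights by $p$ and degrees by at least $p$.
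\item The space $B_r$ is $p$-locally acyclic for $r<p$. The spectrum $\Sigma^\infty B\Sigma_p$ is $p$-locally built from mod $p$ Moore spectra, one with top cell in dimension $2i(p-1)$ for each $i\ge1$. The spectrum $\Sigma^\infty B_p$ is its $2j(p-1)$-skeleton.
\item The group completion map $B_r\to\Omega^n_rS^n$ is injective on mod $p$ homology.
\end{enumerate}
\end{aprop}

\begin{alem}
For $p$ odd and $n=2j+1$, we have $K^1(B_p)=0$ and $K^0(B_p)=\Lambda_j$. The operations $\psi^k$ with $p\nmid k$ act trivially on $K^0(B_p)$.
\end{alem}

\begin{proof}
By the Atiyah--Hirzebruch spectral sequence, $K^1(B_p)=0$, and $\tilde K^0(B_p)$ is a quotient of $\tilde K^0(B\Sigma_p)$ of order $p^j$. By Atiyah's completion theorem the latter group is $\Z_pz$, and it is detected on $C_p$. There $z$ has character $0$ at the identity and $p$ elsewhere. Hence $z^2=pz$ and $\psi^kz=z$.
\end{proof}

\begin{aprop}\label{prop_rp}
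Let $p=2$.
\begin{enumerate}
\item $KO^0(\RP^m)=\Lambda_{h(m)}$ \cite[Theorem 7.4]{Ada}.
\item $KO^1(\RP^m)$ is torsion-free for $m\equiv1\bmod4$. For $m\equiv2\bmod8$ it is $\Z/2$, generated by $\eta$ on the top cell \cite{Fuj}.
\item For even $m$, the identity of $\Sigma^\infty\RP^m$ has order $2^{h(m)}$ \cite[Corollary 3 to Theorem 4.3]{Tod}.
\end{enumerate}
\end{aprop}

The following bound on the order of the Kahn--Priddy map is classical. We include the short deduction.

\begin{alem}\label{lem_order}
Let $W\to B\Sigma_p$ be a map from a complex of dimension at most $d$. Then $p^{\varepsilon_p(d)}z=0$ in $\pi^0(W)$.
\end{alem}

\begin{proof}
The class $z$ is reduced, so it suffices to treat the $d$-skeleton of $\Sigma^\infty B\Sigma_p$. For odd $p$, this lies in the skeleton built from the first $\varepsilon_p(d)$ Moore spectra, and each of these has identity of order $p$.

For $p=2$, we may increase $d$ without changing $\varepsilon_2(d)$ until $d\equiv0,1,2,6\bmod8$. Then $\varepsilon_2(d)=h(d)$, and Proposition \ref{prop_rp}(3) settles the even cases. If $d\equiv1$, it shows that $2^{h(d-1)}z$ on $\RP^{d+1}$ factors through the Moore spectrum $\RP^{d+1}/\RP^{d-1}$. Its restriction to $\RP^d$ factors through the bottom cell of this Moore spectrum and is killed by $2$. Since $h(d)=h(d-1)+1$, we are done.
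\end{proof}

\section{Unstable $v_1$-periodic homotopy}\label{app_v1}

Let $p$ be odd and $q=2p-2$. Write $P^i=S^{i-1}\cup_pe^i$ and $\pi_i(Y;\Z/p)=[P^i,Y]$. By Cohen and Neisendorfer \cite{CN}, the Adams map desuspends to a $K$-theory equivalence $v:P^{3+q}\to P^3$. Its composite with the inclusion of the bottom cell and the collapse onto the top cell is $\alpha_1$. Inverting precomposition with the suspensions of $v$ defines $v_1^{-1}\pi_*(Y;\Z/p)$.

Let $V$ be the cofiber of $\Sigma v:P^{4+q}\to P^4$. It is a finite suspension of type $2$. Let $L$ denote nullification with respect to $V$ on pointed, simply connected, $p$-local spaces.

\begin{aprop}\label{prop_v1}
\begin{enumerate}
\item The group $v_1^{-1}\pi_i(\S;\Z/p)$ is $\Z/p$ for $i\equiv0,-1\bmod q$, and zero otherwise. The group $\pi_q(\S;\Z/p)$ maps isomorphically to the periodic group and to $\pi_{q-1}\S$.
\item The map $Y\to LY$ is an isomorphism on $v_1^{-1}\pi_*(-;\Z/p)$.
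\item The map $\pi_i(LY;\Z/p)\to v_1^{-1}\pi_i(LY;\Z/p)$ is injective for $i\ge4$.
\end{enumerate}
\end{aprop}

\begin{proof}
Part (1) is Miller's theorem \cite{Miller}, together with $\pi_{q-1}\S=\Z/p$ and $\pi_q\S=0$. Part (2) is due to Bousfield \cite[4.6]{Bou}; see \cite[Section 3.1]{Heu} for the statement with an arbitrary finite suspension of type $2$. For (3), a map $P^i\to LY$ that is killed by the Adams map extends over $\Sigma^{i-4}V$. It is then null, because $\Map_*(V,LY)$ is contractible.
\end{proof}

\end{document}
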